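\documentclass[a4paper, 11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}
\usepackage[margin=22mm]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\state}{\varphi}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[A Short Proof of $*$-Convergence of Schur-Hadamard Products]{A Short Proof of $*$-Convergence of Schur-Hadamard Products of Patterned Random Matrices}
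\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M_n = ((x_{L_X(i,j)}\, y_{L_Y(i,j)}))_{1 \le i,j \le n}$ be the Schur-Hadamard product of two independent patterned random matrices. Mukherjee proved that $n^{-1/2}M_n$ converges in $*$-distribution to a circular variable when the factors are Toeplitz and Hankel, and for other patterns subject to a list of regularity conditions. We give a short, self-contained proof of these results. It rests on one counting lemma, proved by cutting each closed walk at a suitable point and reading it in both directions. The patterns need only satisfy two conditions: $(L_X, L_Y)$ is injective, and each input variable occurs boundedly often in every row and column. The convergence is almost sure even when the inputs are admissible strongly multiplicative systems, for which convergence in probability was known.
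\end{abstract}

\maketitle

\section{Introduction}

For a square matrix, the probability measure that gives equal mass to each eigenvalue is known as its \emph{empirical spectral measure} (ESM). If $A_n$ has i.i.d.\ centred entries of variance one, the ESM of $n^{-1/2}A_n$ tends to the uniform law on the unit disk \cite{TV}. This fact has a free-probabilistic counterpart, due to Voiculescu \cite{Voi} in the Gaussian case: the normalised traces of words in $n^{-1/2}A_n$ and its adjoint tend to the $*$-moments of a \emph{circular variable}.

Patterned matrices use far fewer random variables. Such a matrix has entries $a_{L(i,j)}$, where $L$ is a fixed \emph{link-function} on pairs of positive integers. The choices $L(i,j) = i - j$ and $L(i,j) = i + j$ give Toeplitz and Hankel matrices. Hankel and symmetric Toeplitz matrices have limiting spectral measures that are not semi-circular \cite{BDJ, HM}. Bose and Mukherjee \cite{BM} found that their entrywise, or Schur-Hadamard, product nevertheless obeys the semi-circular law.

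This article concerns the nonsymmetric product
\begin{equation}\label{eq:model}
    M_n = ((x_{L_X(i,j)}\, y_{L_Y(i,j)}))_{1 \le i,j \le n},
\end{equation}
where $\{x_\alpha\}_{\alpha \in \Z^d}$ and $\{y_\beta\}_{\beta \in \Z^{d'}}$ are independent families of real random variables. Mukherjee \cite{M} proved that $n^{-1/2}M_n$ converges in $*$-distribution to a circular variable when $L_X(i,j) = i - j$ and $L_Y(i,j) = i + j$. He extended this to injective pairs $(L_X, L_Y)$ that have bounded multiplicities in rows and columns and satisfy conditions on twelve auxiliary equations. The convergence in \cite{M} is almost sure for independent inputs. For the wider class of admissible strongly multiplicative systems, it holds in expectation and in probability.

The proof in \cite{M}, the only one we know of, has two long parts. The first shows that the link-functions are \emph{compatible}: walks on which the $x$'s and the $y$'s are paired in different ways are negligible. This is done by solving the link equations case by case, which is where the twelve equations come from. The second is a fourth moment bound, obtained from another case analysis together with counting estimates from the appendices of \cite{BM}.

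We replace both parts by Lemma~\ref{lem:count}, in which no equation is solved. Here is the idea. Suppose a step $s$ of a closed walk shares its $x$-variable with a step $r$ and its $y$-variable with a different step $r'$. The walk can be cut open so that $s$ lies between $r$ and $r'$. Then, in whichever direction we read the walk, $s$ repeats a variable already seen and so offers only boundedly many choices. If all variables are repeated, every other step offers a free choice in at most one of the two directions. So in one direction fewer than half of the steps are free, and such walks are negligible. The same argument handles variables that occur three times, and variables shared between different walks.

The outcome, Theorem~\ref{thm:main}, is stronger than the results just described in two ways. The conditions on the twelve equations are dropped, and the convergence is almost sure for all admissible strongly multiplicative systems. In particular, the theorem covers the linear link-functions for which the result was anticipated in \cite{M} (Corollary~\ref{cor:linear}). The criterion of \cite{M} in terms of jointly circular link-functions also follows, with no compatibility hypothesis (Corollary~\ref{cor:joint}), and so does the semi-circular law for the symmetric product (Corollary~\ref{cor:sym}). We do not address the conjecture of \cite{M} that the ESM of $n^{-1/2}M_n$ tends to the circular law.

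Several ingredients are not new. The model and the assumptions are those of \cite{BM, M}. Counting walks by choosing their indices one at a time, and using fourth moments for almost sure convergence, are standard for patterned matrices \cite{BDJ, HM}. Starting such a count at a convenient point of the walk is a device used by Bryc, Dembo and Jiang \cite{BDJ} and by Schenker and Schulz-Baldes \cite{SSB}. Proposition~\ref{prop:tree} is Wigner's classical count. The passage from a subsequence to the full sequence by monotonicity is familiar from the strong law of large numbers, as in \cite{Ete}. What we add is the comparison of the two reading directions, and the separation of a nonnegative part of the trace to which monotonicity applies.

Section~\ref{sec:prelim} recalls the background. Section~\ref{sec:count} contains the assumptions and the counting lemma, and Section~\ref{sec:general} reduces the limit of a $*$-moment to a deterministic count. That count is evaluated in Section~\ref{sec:inj}, which completes the proof. Section~\ref{sec:cons} gives further consequences.

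\section{Background on circular variables and trees}\label{sec:prelim}

A $*$-probability space $(\A, \state)$ consists of a unital complex $*$-algebra and a linear functional with $\state(1) = 1$ and $\state(a^*a) \ge 0$ for all $a$. The \emph{$*$-moments} of $a \in \A$ are the numbers $\state(a^{\epsilon_1} \cdots a^{\epsilon_k})$ with $\epsilon_t \in \{1, *\}$. Convergence in \emph{$*$-distribution} means convergence of each $*$-moment. For $n \times n$ random matrices one may use the state $\frac1n \E \tr$, or use $\frac1n \tr$ for each realisation.

Write $[k] = \{1, \ldots, k\}$. A partition of $[k]$ into pairs is \emph{non-crossing} if it has no two pairs $\{r, s\}$, $\{r', s'\}$ with $r < r' < s < s'$. These partitions form the set $NC_2(k)$, which is empty for odd $k$. A circular variable is an element $c = (s_1 + i s_2)/\sqrt{2}$, with $s_1, s_2$ free standard semi-circular elements. All we need is its $*$-moments (see \cite{NS}):
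\begin{equation}\label{eq:circ}
    \state(c^{\epsilon_1} \cdots c^{\epsilon_k}) = \#\{\pi \in NC_2(k) : \epsilon_r \ne \epsilon_s \text{ for all } \{r, s\} \in \pi\}.
\end{equation}

A \emph{circuit} is a sequence $\bi = (i_1, \ldots, i_k) \in [n]^k$, regarded as a closed walk with $i_{k+1} = i_1$. Its $t$-th \emph{step} goes from $i_t$ to $i_{t+1}$ along the \emph{edge} $\{i_t, i_{t+1}\}$. For even $k$, a circuit is a \emph{double tree} if it has $k/2 + 1$ distinct indices and uses each of its edges exactly twice. Joining the two steps along each edge then gives a pairing of $[k]$.

\begin{prop}\label{prop:tree}
In a double tree, the two steps along an edge go in opposite directions between distinct indices, and the associated pairing is non-crossing. Each $\pi \in NC_2(k)$ arises from exactly $n(n-1)\cdots(n - k/2)$ double trees.
\end{prop}

\begin{proof}
The graph traced by the circuit is connected and has $k/2$ edges and $k/2 + 1$ vertices, so it is a tree. Root it at $i_1$. At any time, the edges used exactly once so far form the path from the root to the current vertex. Hence the first use of an edge leads to a new index, and the second use retraces the last edge of this path. The steps are therefore matched like brackets, that is, without crossings. Conversely, this rule builds exactly one double tree from any $\pi \in NC_2(k)$ and any list of $k/2 + 1$ distinct indices, given in order of first appearance.
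\end{proof}

\section{Main results}\label{sec:main}

\subsection{Assumptions and a counting lemma}\label{sec:count}

As in \cite{M}, neither the inputs nor the link-functions in \eqref{eq:model} depend on $n$.

\begin{assumption}\label{assm:entries}
The families $\{x_\alpha\}$ and $\{y_\beta\}$ are independent of each other, and $\sup_\alpha \E|x_\alpha|^p$ and $\sup_\beta \E|y_\beta|^p$ are finite for every $p \ge 1$. For distinct members $z_1, \ldots, z_r$ of either family and positive integers $\eta_1, \ldots, \eta_r$,
\begin{equation}\label{eq:sms}
    \E\, z_1^{\eta_1} \cdots z_r^{\eta_r} =
    \begin{cases}
        0 & \text{if some } \eta_j = 1, \\
        1 & \text{if every } \eta_j = 2.
    \end{cases}
\end{equation}
\end{assumption}

Condition \eqref{eq:sms} says exactly that each family is an \emph{admissible strongly multiplicative system} in the sense of \cite{M}. It holds for independent centred variables of variance one with finite moments. Since the two families are independent, \eqref{eq:sms} remains true when the $z_j$ are drawn from both.

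\begin{assumption}\label{assm:delta}
There is a finite $\Delta$ such that $L_X$ and $L_Y$ each take any given value at most $\Delta$ times in any row and at most $\Delta$ times in any column.
\end{assumption}

Fix $k \ge 1$ and $\epsilon_1, \ldots, \epsilon_k \in \{1, *\}$. Implied constants never depend on $n$. The $t$-th step of a circuit $\bi$ occupies the \emph{cell}
\[
    e_t = \begin{cases}
        (i_t, i_{t+1}) & \text{if } \epsilon_t = 1, \\
        (i_{t+1}, i_t) & \text{if } \epsilon_t = *,
    \end{cases}
\]
and \emph{reads} the two variables $x_{L_X(e_t)}$ and $y_{L_Y(e_t)}$. Variables are identified by their family and subscript, not by their values. With $m_{\bi} = \prod_{t=1}^k x_{L_X(e_t)}\, y_{L_Y(e_t)}$, we have
\begin{equation}\label{eq:trace}
    T_n := \frac1n \tr\big[(n^{-1/2}M_n)^{\epsilon_1} \cdots (n^{-1/2}M_n)^{\epsilon_k}\big] = \frac{1}{n^{1 + k/2}} \sum_{\bi \in [n]^k} m_{\bi}.
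\end{equation}

\begin{definition}
Among the $pk$ steps of a $p$-tuple of circuits, two different steps are \emph{partners} if they read a common variable, from either family.
\end{definition}

One endpoint of a step determines the row or the column of its cell. Assumption~\ref{assm:delta} therefore has the following consequence: \emph{given one endpoint of a step and both endpoints of one of its partners, there are at most $2\Delta$ choices for the other endpoint.}

\begin{lemma}\label{lem:count}
Suppose that Assumption~\ref{assm:delta} holds, and fix $p \ge 1$. There are $O(n^{p(k+1)/2})$ $p$-tuples of circuits in which
\begin{enumerate}
    \item[(i)] every step has a partner, and
    \item[(ii)] every circuit contains a step that has a partner in another circuit or has at least two partners.
\end{enumerate}
\end{lemma}

\begin{proof}
The partner relation is a graph on $[p] \times [k]$. There are boundedly many such graphs, so we may fix one. In each circuit, mark one step $s$ as in (ii). List all $pk$ steps, circuit after circuit, going round each circuit in its cyclic order from a starting point chosen as follows.
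\begin{itemize}
    \item If $s$ has a partner in an earlier circuit, put $s$ first in its circuit.
    \item Otherwise, if $s$ has a partner in a later circuit, put $s$ last in its circuit.
    \item Otherwise $s$ has two partners in its own circuit. Start at the partner that most closely precedes $s$ in the cyclic order, so that $s$ is listed between two of its partners.
\end{itemize}
The list depends only on the graph. Define two sets of steps:
\begin{align*}
    F &= \{\text{steps that are not last in their circuit and have no partner earlier in the list}\}, \\
    B &= \{\text{steps that are not first in their circuit and have no partner later in the list}\}.
\end{align*}

Choose the indices by reading the list forwards. Each circuit has $n$ possible starting indices. The end of a step in $F$ has at most $n$ possible values. Any other step either closes its circuit or has a partner that is already known, so its end has at most $2\Delta$ possible values. The number of tuples is thus $O(n^{p + |F|})$. Reading the list backwards shows in the same way that it is $O(n^{p + |B|})$.

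By (i), the sets $F$ and $B$ are disjoint. In each of the three cases above, the marked step belongs to neither. Hence $|F| + |B| \le pk - p$, and one of the two exponents is at most $p + p(k-1)/2 = p(k+1)/2$.
\end{proof}

\subsection{A general limit theorem}\label{sec:general}

\begin{definition}
A circuit is \emph{paired} if each of its steps has exactly one partner within the circuit and reads the same two variables as that partner. The number of paired circuits in $[n]^k$ is denoted by $N_n$.
\end{definition}

If $\bi$ is paired, then $m_{\bi}$ is a product of squares of distinct variables. Thus $m_{\bi} \ge 0$ and $\E m_{\bi} = 1$.

\begin{theorem}\label{thm:general}
Suppose that Assumptions~\ref{assm:entries} and \ref{assm:delta} hold. If $N_n / n^{1 + k/2} \to a$, then $T_n \to a$ almost surely and in $L^2$.
\end{theorem}

\begin{proof}
Write $\sum_{\bi} m_{\bi} = P_n + R_n$, where $P_n$ is the sum over the paired circuits and $R_n$ is the sum over the rest. By H\"older's inequality, expectations of products of at most four $m_{\bi}$'s are uniformly bounded.

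\smallskip
\noindent\textbf{The unpaired circuits.} Expand $\E R_n^4$ as a sum over quadruples of unpaired circuits, and consider a nonzero term. By \eqref{eq:sms}, no variable is read exactly once in the quadruple, so (i) holds. If (ii) failed for one of the circuits, each of its steps would have just one partner, lying in the same circuit. That partner would have to read both variables of the step, so the circuit would be paired. Hence (ii) holds too, and Lemma~\ref{lem:count} with $p = 4$ gives
\[
    \E \big(R_n / n^{1 + k/2}\big)^4 = O\big(n^{2k+2} / n^{2k+4}\big) = O(n^{-2}).
\]
This is summable, so $R_n / n^{1 + k/2} \to 0$ almost surely and in $L^2$.

\smallskip
\noindent\textbf{The paired circuits.} We have $\E P_n = N_n$ and $\Var P_n = \sum_{\bi, \bj} (\E m_{\bi} m_{\bj} - 1)$, where $\bi$ and $\bj$ range over paired circuits. If $\bi$ and $\bj$ read no common variable, the term vanishes by \eqref{eq:sms}. Otherwise $(\bi, \bj)$ satisfies (i) and (ii). Lemma~\ref{lem:count} with $p = 2$ gives
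\[
    \Var\big(P_n / n^{1 + k/2}\big) = O\big(n^{k+1} / n^{k+2}\big) = O(n^{-1}).
\]
So $P_n / n^{1 + k/2} \to a$ in $L^2$. The variances are summable along the squares $n = q^2$, so the convergence is almost sure along that subsequence. Finally, $P_n$ is nondecreasing in $n$, since increasing $n$ only adds nonnegative terms. For $q^2 \le n \le (q+1)^2$ we therefore have
\[
    \frac{P_{q^2}}{(q+1)^{k+2}} \le \frac{P_n}{n^{1 + k/2}} \le \frac{P_{(q+1)^2}}{q^{k+2}},
\]
and both bounds tend to $a$ almost surely.
\end{proof}

\subsection{Toeplitz, Hankel and general link-functions}\label{sec:inj}

It remains to count the paired circuits.

\begin{lemma}\label{lem:paired}
Suppose that Assumption~\ref{assm:delta} holds and that $(i,j) \mapsto (L_X(i,j), L_Y(i,j))$ is injective. Then $N_n / n^{1 + k/2} \to \state(c^{\epsilon_1} \cdots c^{\epsilon_k})$.
\end{lemma}

\begin{proof}
Both sides vanish for odd $k$, so let $k$ be even. Let $D_n$ be the set of double trees in which the two steps along each edge occupy the same cell. Two such steps $r, s$ go in opposite directions, so they occupy the same cell exactly when $\epsilon_r \ne \epsilon_s$. By Proposition~\ref{prop:tree} and \eqref{eq:circ},
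\[
    \# D_n = \state(c^{\epsilon_1} \cdots c^{\epsilon_k})\; n(n-1)\cdots(n - k/2).
\]
We show that $N_n = \# D_n + O(n^{(k+1)/2})$.

In a paired circuit, partners occupy the same cell, by injectivity. The circuit therefore traces a connected graph with at most $k/2$ edges, and has at most $k/2 + 1$ distinct indices. If it has exactly $k/2 + 1$, then the $k/2$ pairs of partners use different edges, and the circuit lies in $D_n$. Only $O(n^{k/2})$ circuits have fewer distinct indices.

Conversely, in a circuit from $D_n$, each step shares its cell, and hence both its variables, with another step. If the circuit is not paired, some step must have a second partner. By Lemma~\ref{lem:count} with $p = 1$, there are $O(n^{(k+1)/2})$ such circuits.
\end{proof}

\begin{theorem}\label{thm:main}
Suppose that Assumptions~\ref{assm:entries} and \ref{assm:delta} hold and that $(i,j) \mapsto (L_X(i,j), L_Y(i,j))$ is injective. Let $c$ be a circular variable. Then, for every $Q \in \C\langle X, X^* \rangle$,
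\[
    \frac1n \tr Q(n^{-1/2}M_n, n^{-1/2}M_n^*) \to \state(Q(c, c^*)) \quad \text{almost surely and in } L^2.
\]
In particular, $n^{-1/2}M_n$ converges to $c$ in $*$-distribution with respect to $\frac1n \E \tr$, and almost surely with respect to $\frac1n \tr$.
\end{theorem}

\begin{proof}
For monomials, combine Theorem~\ref{thm:general} with Lemma~\ref{lem:paired}. The general case follows by linearity. There are countably many monomials, so one null set serves for all $Q$.
\end{proof}

\begin{cor}\label{cor:linear}
Under Assumption~\ref{assm:entries}, the conclusion of Theorem~\ref{thm:main} holds for the Toeplitz and Hankel link-functions $L_X(i,j) = i - j$ and $L_Y(i,j) = i + j$. More generally, it holds for
\[
    L_X(i,j) = a_1 i + a_2 j + a_0, \qquad L_Y(i,j) = b_1 i + b_2 j + b_0
\]
with integer coefficients such that $a_1 a_2 b_1 b_2 \ne 0$ and $a_1 b_2 \ne a_2 b_1$.
\end{cor}

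\begin{proof}
The first condition gives Assumption~\ref{assm:delta} with $\Delta = 1$, and the second gives injectivity.
\end{proof}

\subsection{Further consequences}\label{sec:cons}

Theorems 3.1 and 3.4 of \cite{M} (in the arXiv numbering) are stated for compatible and jointly circular link-functions, which need not be injective. We recall these notions. For a pairing $\pi$ of $[k]$, let $[\pi]_X$ be the set of circuits in which two different steps read the same $x$-variable exactly when they form a pair of $\pi$. Define $[\pi]_Y$ in the same way. The following conditions are required for all even $k$ and all $\epsilon_1, \ldots, \epsilon_k$.
\begin{itemize}
    \item \emph{Compatibility}: $\#([\pi]_X \cap [\pi']_Y) = o(n^{1 + k/2})$ whenever $\pi \ne \pi'$.
    \item \emph{Joint circularity}: $\#([\pi]_X \cap [\pi]_Y)/n^{1 + k/2}$ tends to $1$ for the pairings counted in \eqref{eq:circ}, and to $0$ for all others.
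\end{itemize}

\begin{cor}\label{cor:joint}
Any two link-functions satisfying Assumption~\ref{assm:delta} are compatible. If they are jointly circular and Assumption~\ref{assm:entries} holds, then the conclusion of Theorem~\ref{thm:main} holds.
\end{cor}

\begin{proof}
If $\pi \ne \pi'$, then in a circuit from $[\pi]_X \cap [\pi']_Y$ every step has a partner and some step has two. Lemma~\ref{lem:count} with $p = 1$ gives compatibility. For the second claim, $N_n = \sum_\pi \#([\pi]_X \cap [\pi]_Y)$, so Theorem~\ref{thm:general} applies with $a = \state(c^{\epsilon_1} \cdots c^{\epsilon_k})$.
\end{proof}

The next statement includes the product of symmetric Toeplitz and Hankel matrices, $L_X(i,j) = |i - j|$ and $L_Y(i,j) = i + j$, which was treated for independent inputs in \cite{BM}.

\begin{cor}\label{cor:sym}
Suppose that Assumptions~\ref{assm:entries} and \ref{assm:delta} hold, that $L_X$ and $L_Y$ are symmetric, and that $(L_X(i,j), L_Y(i,j))$ determines $\{i, j\}$. Then, almost surely, the ESM of $n^{-1/2}M_n$ converges weakly to the standard semi-circular law.
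\end{cor}

\begin{proof}
Take every $\epsilon_t = 1$. Two steps now read the same two variables exactly when they use the same edge. The proof of Lemma~\ref{lem:paired} applies with edges in place of cells, and with $D_n$ the set of all double trees. It gives $N_n / n^{1 + k/2} \to \# NC_2(k)$, which is the $k$-th moment of the semi-circular law. That law is determined by its moments, so Theorem~\ref{thm:general} completes the proof.
\end{proof}

\begin{remark}
The family $z_j = \sqrt{2}\sin(2^j \pi U)$, $j \ge 1$, with $U$ uniform on $(0,1)$, is offered in \cite{M} as an admissible strongly multiplicative system. It does not satisfy \eqref{eq:sms}, since $\E z_1^2 z_2 z_3 = -1/2$. So neither the theorems of \cite{M} nor ours apply to it as stated. A dependent family that does satisfy \eqref{eq:sms} is $\{\sigma_j z_j\}$, where the $\sigma_j$ are i.i.d.\ uniform signs independent of $U$. The signs give the first line of \eqref{eq:sms}. The second follows from $z_j^2 = 1 - \cos(2^{j+1}\pi U)$, because a nonempty signed sum of distinct powers of $2$ is never zero.
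\end{remark}

\end{document}
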